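\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\apx}{\textnormal{apx}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the closed-form empirical \\ Bernstein confidence sequence}
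\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the closed-form empirical Bernstein confidence sequence (CS) of \citet{chugg2025closed} for the average conditional mean of bounded random variables. Clipping the deviation at the empirical variance lets one Gaussian estimate produce both the starting time and the width of the CS. The proof quotes only Ville's inequality, uses no error functions or implicit boundaries, and gives a slightly narrower interval. We also show that the original statement fails for very large values of its tuning parameter. We repair it by a change of starting time which, at levels $\alpha\leq 1/4$, takes effect only for parameters at which the original is false. The same argument applies to matrices.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be observations in $[0,1]$, with arbitrary dependence, and suppose we wish to track $\mu_t=t^{-1}\sum_{i\leq t}\E[X_i\mid X_1,\dots,X_{i-1}]$. Sets $C_t$ computed from the first $t$ observations form a $(1-\alpha)$ confidence sequence (CS) from time $t_0$ if
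\begin{equation}
P(\mu_t\in C_t\text{ for every }t\geq t_0)\geq 1-\alpha .
\end{equation}
An \emph{empirical Bernstein} CS is one whose width responds to the observed variability of the data \citep{howard2021time,waudby2024estimating}.

\citet{chugg2025closed} gave such a CS in closed form, centered at the sample mean and valid when $\mu_t$ drifts. Their proof first builds an implicit CS from a variant of the inequality of \citet{fan2015exponential} and a truncated Gaussian mixture. It then writes the mixture in terms of error functions, shows that the implicit boundary exists, and locates it with one estimate, which gives the starting time. A second estimate gives the width. We know of no other proof. This article keeps their Gaussian prior and shortens the route from it to the closed form. Appendix~\ref{app:related} discusses the origins of each step.

\paragraph{Main results.}
Theorem~\ref{thm:main} recovers their CS with all of its constants. The point of the proof is that the starting time and the width come from the same function,
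\begin{equation}\label{eq:F}
F(y,u):=\sqrt{\frac{\pi}{u}}\left(1-\frac12e^{-u/4}\right)e^{y^2/(4u)} .
\end{equation}
Let $Y_t=t(\Xbar_t-\mu_t)$ be the deviation and $U_t$ the empirical variance process, defined below. We show that $F(\min\{|Y_t|,U_t\},U_t)$ lies below a supermartingale, and therefore below a fixed threshold $G_\alpha$ with probability $1-\alpha$. The starting condition of \citep{chugg2025closed} is exactly $F(U_t,U_t)\geq G_\alpha$. Once it holds, the minimum has to be $|Y_t|$, and taking a logarithm gives the width.

One correction is unavoidable. The starting condition is also met when $U_t$ is very close to zero, and there the interval does not cover (Section~\ref{sec:start}). We therefore add the requirement $U_t\geq 4/3$. This changes nothing when the tuning parameter $\kappa$ is at most $1$; the recommended value is $\kappa=0.25$. At any level $\alpha\leq1/4$, it changes nothing for any $\kappa$ at which the original statement is true.

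\paragraph{Contributions.}
\begin{enumerate}
\item We prove the CS from two short lemmas. Lemma~\ref{lem:mixture} does the work of Fan's inequality and of Lemmas~2.1 and~2.2 and Proposition~3.1 of \citep{chugg2025closed}. Lemma~\ref{lem:clip} replaces their error function representation, their Lemma~B.1, and their second estimate.
\item We give a counterexample to the original statement for large $\kappa$, and for $\alpha\leq 1/4$ we determine exactly the values of $\kappa$ for which it holds.
\item We carry the proof over to matrices, where it bounds the operator norm.
\end{enumerate}

\paragraph{Outline.}
After recalling the CS, we construct the supermartingale in Section~\ref{sec:nsm} and finish the proof in Section~\ref{sec:clip}. Section~\ref{sec:start} compares the two starting times, and Section~\ref{sec:matrix} treats matrices.

\subsection{The CS of Chugg and Ramdas}\label{sec:cr}

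Fix $\alpha\in(0,1)$, $\kappa>0$, and a predictable sequence of forecasts $(\Xhat_t)$ in $[0,1)$. Let $\psi_E(x)=-\log(1-x)-x$, let $\Phi$ be the standard normal distribution function, and put
\begin{equation}\label{eq:defs}
U_t=\frac1{2\kappa^2}+\sum_{i\leq t}\psi_E(|X_i-\Xhat_i|),\qquad
Z=\Phi(1/\kappa)-\Phi(-1/\kappa),\qquad
G_\alpha=\frac{\kappa Z\sqrt{2\pi}}{\alpha}.
\end{equation}
Define the starting time
\begin{equation}\label{eq:t0}
t_0=\inf\{t\geq1: g(U_t)\geq G_\alpha\},\qquad\text{where}\quad g(u)=\sqrt{\frac\pi u}\left(e^{u/4}-\frac12\right),
\end{equation}
and the halfwidth
\begin{equation}\label{eq:Wapx}
W_t^\apx=\frac2t\sqrt{U_t\left(\log\frac{\kappa Z/\alpha}{1-e^{-U_t/4}}+\frac12\log(2U_t)\right)} .
\end{equation}
Theorem~3.3 of \citep{chugg2025closed} asserts that $C_t^\apx=(\Xbar_t\pm W_t^\apx)$ is a $(1-\alpha)$-CS for $\mu_t$ from time $t_0$, and that its running intersection is one as well if $\mu_t$ is constant.

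\subsection{Notation and conventions}

We write $\Xbar_t$ for the sample mean, $\calF_t=\sigma(X_1,\dots,X_t)$, and $\E_{t}=\E[\,\cdot\mid\calF_t]$. Predictable means that $\Xhat_t$ is $\calF_{t-1}$-measurable. We allow forecasts in the closed interval $[0,1]$ and set
\[
D_i=X_i-\Xhat_i\in[-1,1],\qquad \delta_i=\E_{i-1}D_i,\qquad Y_t=\sum_{i\leq t}(D_i-\delta_i)=t(\Xbar_t-\mu_t).
\]
The process $U_t$ is nondecreasing and starts at $U_0=1/(2\kappa^2)$. If some $|D_i|$ equals $1$, then $U_t=\infty$ from that time on. We then take $g(U_t)$ and all widths to be infinite, so that coverage is trivial.

Ville's inequality \citep{ville1939etude} says that a nonnegative supermartingale $(M_t)_{t\geq0}$ with constant initial value $M_0>0$ satisfies $P(\exists t: M_t\geq M_0/\alpha)\leq\alpha$.

\section{A product supermartingale}\label{sec:nsm}

We begin by mixing the product supermartingale of \citet{mineiro2022lower} against the prior of \citep{chugg2025closed}. The function $\psi_E$ then appears directly from the power series of the logarithm, for both signs at once.

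\begin{lemma}\label{lem:mixture}
With probability at least $1-\alpha$, for all $t$ with $U_t<\infty$,
\begin{equation}\label{eq:mixture}
\int_{-1}^1e^{\xi Y_t-\xi^2U_t}\dd\xi<G_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
M_t=\int_{-1}^1e^{-\xi^2U_0}\prod_{i\leq t}\left[(1+\xi D_i)e^{-\xi\delta_i}\right]\dd\xi .
\]
The $i$th factor is nonnegative and has conditional mean $(1+\xi\delta_i)e^{-\xi\delta_i}\leq1$. By Tonelli's theorem, $(M_t)$ is a nonnegative supermartingale, and $M_0=\kappa Z\sqrt{2\pi}=\alpha G_\alpha$. Ville's inequality gives $M_t<G_\alpha$ for all $t$, with probability at least $1-\alpha$. For $|\xi|\leq1$ and $|D|<1$,
\begin{equation}\label{eq:series}
\log(1+\xi D)\geq\xi D-\sum_{k\geq2}\frac{|\xi D|^k}{k}\geq \xi D-\xi^2\sum_{k\geq2}\frac{|D|^k}{k}=\xi D-\xi^2\psi_E(|D|),
\end{equation}
so $M_t$ is at least the integral in \eqref{eq:mixture}.
\end{proof}

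\section{A closed-form CS via clipping}\label{sec:clip}

The integrand in \eqref{eq:mixture} is a Gaussian bump centered at $Y_t/(2U_t)$. Replacing $Y_t$ by $\min\{|Y_t|,U_t\}$ can only lower the integral, and it puts the center in $[0,1/2]$. Little mass then falls outside $[-1,1]$.

\begin{lemma}[Clipping]\label{lem:clip}
For all $u\geq\log2$ and $x\in\mathbb{R}$, with $F$ as in \eqref{eq:F},
\begin{equation}
\int_{-1}^1e^{\xi x-\xi^2u}\dd\xi\geq F(\min\{|x|,u\},u).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\min\{|x|,u\}$ and $m=y/(2u)\in[0,1/2]$. The integral equals $\int_{-1}^1\cosh(\xi x)e^{-\xi^2u}\dd\xi$, so it increases with $|x|$. It is therefore at least
\[
\int_{-1}^1e^{\xi y-\xi^2u}\dd\xi
=e^{y^2/(4u)}\int_{-1-m}^{1-m}e^{-us^2}\dd s
\geq e^{y^2/(4u)}\int_{-3/2}^{1/2}e^{-us^2}\dd s .
\]
The last step trades $[1/2,1-m]$ for the equally long interval $[-3/2,-1-m]$, which is farther from the origin. The full Gaussian integral is $\sqrt{\pi/u}$. With $s=r+1/2$, the two missing tails total
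\[
\left(\int_{1/2}^\infty+\int_{3/2}^\infty\right)e^{-us^2}\dd s
=e^{-u/4}\int_0^\infty e^{-ur^2}\,e^{-ur}\big(1+\mathbf 1\{r\geq1\}\big)\dd r
\leq\frac12e^{-u/4}\sqrt{\frac\pi u},
\]
because $e^{-ur}(1+\mathbf 1\{r\geq1\})\leq1$ when $u\geq\log2$.
\end{proof}

The two lemmas now combine to give the CS.

\begin{theorem}\label{thm:main}
Let $(X_t)$ be any sequence of random variables in $[0,1]$, with average conditional means $(\mu_t)$, and let $(\Xhat_t)$ be any predictable sequence in $[0,1]$. Fix $\kappa>0$ and $\alpha\in(0,1)$. In the notation of \eqref{eq:defs}--\eqref{eq:Wapx}, let
\[
t_\star=\inf\{t\geq1: g(U_t)\geq G_\alpha\text{ and }U_t\geq4/3\}.
\]
With probability at least $1-\alpha$, simultaneously for all $t\geq t_\star$,
\begin{equation}\label{eq:main}
|\Xbar_t-\mu_t|<W_t^\star:=\frac2t\sqrt{U_t\left(\log\frac{\kappa Z/\alpha}{1-\frac12e^{-U_t/4}}+\frac12\log(2U_t)\right)}\leq W_t^\apx .
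\end{equation}
Thus $(C_t^\apx)$ is a $(1-\alpha)$-CS for $\mu_t$ from time $t_\star$. If $\mu_t$ is constant, so is its running intersection.
\end{theorem}

\begin{proof}
The derivative $g'(u)$ has the sign of $u-2+e^{-u/4}$, which is at least $3u/4-1$. So $g$ increases on $[4/3,\infty)$, and $g(U_t)\geq G_\alpha$ for every $t\geq t_\star$.

On the event of Lemma~\ref{lem:mixture}, take $t\geq t_\star$ with $U_t<\infty$, and let $y=\min\{|Y_t|,U_t\}$. By Lemma~\ref{lem:clip},
\[
F(y,U_t)<G_\alpha\leq g(U_t)=F(U_t,U_t).
\]
Hence $y\neq U_t$, which means that $y=|Y_t|$. Taking logarithms in $F(|Y_t|,U_t)<G_\alpha$ gives
\[
\frac{Y_t^2}{4U_t}<\log\frac{\kappa Z\sqrt{2U_t}/\alpha}{1-\frac12e^{-U_t/4}},
\]
which is \eqref{eq:main}. On the same event, a constant mean lies in every interval, and so in their intersection.
\end{proof}

The square root in \eqref{eq:main} is real on every sample path, since Lemma~\ref{lem:clip} gives $F(0,U_t)\leq M_0<G_\alpha$. The gain of $W_t^\star$ over $W_t^\apx$ is strict, but exponentially small in $U_t$.

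\subsection{The starting time}\label{sec:start}

If $\kappa^2\leq3/8$, then $U_0\geq 4/3$ and $t_\star=t_0$ trivially. For large $\kappa$ the two times can differ, because $g(u)\to\infty$ as $u\downarrow0$.

For example, take $\alpha=0.05$, $\kappa=100$, and $\Xhat_1=1/2$, and draw the observations independently and uniformly from $\{1/2,1\}$. With probability $1/2$ we see $X_1=1/2$. Then $U_1=U_0$, $t_0=1$, and $W_1^\apx<0.044$, whereas $|\Xbar_1-\mu_1|=1/4$. So the nominal $95\%$ CS started at $t_0$ fails at least half the time. The gap in the original argument has two sources. The term $\frac12\exp(-2U_t)$ in the proof of \citep[Lemma~B.1]{chugg2025closed} should carry a minus sign, and the condition $g(U_t)\geq G_\alpha$ need not persist after $t_0$.

Call $(\kappa,\alpha)$ \emph{degenerate} if $\kappa>1$ and $g(U_0)\geq G_\alpha$. In words, the prior is wide and the starting condition holds before any data arrive. At $\alpha=0.05$ this requires $\kappa$ to be about $32$ or more.

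\begin{proposition}\label{prop:start}
\begin{enumerate}
\item[(i)] If $(\kappa,\alpha)$ is not degenerate, then $t_\star=t_0$ on every sample path.
\item[(ii)] If $(\kappa,\alpha)$ is degenerate and $\alpha\leq1/4$, there are iid observations and constant forecasts in $[0,1)$ for which $(C_t^\apx)$ is not a $(1-\alpha)$-CS from time $t_0$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:start} has the proof. By (i), Theorem~\ref{thm:main} contains the original statement for every nondegenerate pair, in particular for all $\kappa\leq1$ and all $\alpha\in(0,1)$. By (ii), no further pair with $\alpha\leq1/4$ can be added. For degenerate pairs with $\alpha>1/4$, we prove coverage from $t_\star$ and make no claim about earlier times.

\section{Extension to matrices}\label{sec:matrix}

Now let $\bX_t$ and the predictable forecasts $\widehat\bX_t$ be symmetric $d\times d$ matrices with eigenvalues in $[0,1]$. Write $\|\cdot\|$ for the operator norm, apply functions to matrices through their spectra, and set
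\[
\bM_t=\frac1t\sum_{i\leq t}\E_{i-1}\bX_i,\qquad
\bV_t=\sum_{i\leq t}\psi_E(|\bX_i-\widehat\bX_i|),\qquad
U_t=\frac1{2\kappa^2}+\|\bV_t\|.
\]
As before, $U_t=\infty$ once some forecast error has norm $1$. Lemma~\ref{lem:clip} is deterministic, so only the supermartingale has to change.

\begin{theorem}\label{thm:matrix}
Define $t_\star$ and $W_t^\star$ as in Theorem~\ref{thm:main}, using this $U_t$ and with $\alpha/d$ in place of $\alpha$. With probability at least $1-\alpha$, we have $\|\overline\bX_t-\bM_t\|<W_t^\star$ for all $t\geq t_\star$.
\end{theorem}

See Appendix~\ref{app:matrix} for the proof. Proposition~\ref{prop:start}(i) still applies, at level $\alpha/d$. Since the norm dominates the absolute value of the largest eigenvalue, this recovers \citep[Theorem~5.2]{chugg2025closed} for nondegenerate parameters. Here we read the starting condition of that theorem as it is used in its proof, namely $g(U_t)\geq dG_\alpha$; the printed condition omits $d$ and contains an undefined constant.

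\section{Summary}

The closed-form CS of \citet{chugg2025closed} follows from Ville's inequality, the power series of the logarithm, and one lower bound on a Gaussian integral. That bound gives the starting condition when the clip is active and the width when it is not. The only amendment to the statement is that $U_t$ must reach $4/3$, which is automatic unless the parameters are degenerate.

{\small
\begin{thebibliography}{99}

\bibitem[Chugg and Ramdas(2025)]{chugg2025closed}
B.~Chugg and A.~Ramdas.
\newblock Closed-form empirical Bernstein confidence sequences for scalars and matrices.
\newblock arXiv:2512.21300, 2025. Numbering refers to the December 2025 version.

\bibitem[de~la Pe\~na et~al.(2007)]{delapena2007pseudo}
V.~H. de~la Pe\~na, M.~J. Klass, and T.~L. Lai.
\newblock Pseudo-maximization and self-normalized processes.
\newblock \emph{Probability Surveys}, 4:172--192, 2007.

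\bibitem[Fan et~al.(2015)]{fan2015exponential}
X.~Fan, I.~Grama, and Q.~Liu.
\newblock Exponential inequalities for martingales with applications.
\newblock \emph{Electronic Journal of Probability}, 20(1):1--22, 2015.

\bibitem[Howard et~al.(2020)]{howard2020time}
S.~R. Howard, A.~Ramdas, J.~McAuliffe, and J.~Sekhon.
\newblock Time-uniform Chernoff bounds via nonnegative supermartingales.
\newblock \emph{Probability Surveys}, 17:257--317, 2020.

\bibitem[Howard et~al.(2021)]{howard2021time}
S.~R. Howard, A.~Ramdas, J.~McAuliffe, and J.~Sekhon.
\newblock Time-uniform, nonparametric, nonasymptotic confidence sequences.
\newblock \emph{The Annals of Statistics}, 49(2):1055--1080, 2021.

\bibitem[Koolen and van Erven(2015)]{koolen2015second}
W.~M. Koolen and T.~van Erven.
\newblock Second-order quantile methods for experts and combinatorial games.
\newblock In \emph{Conference on Learning Theory}, 2015. arXiv:1502.08009.

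\bibitem[Lieb(1973)]{lieb1973convex}
E.~H. Lieb.
\newblock Convex trace functions and the Wigner--Yanase--Dyson conjecture.
\newblock \emph{Advances in Mathematics}, 11(3):267--288, 1973.

\bibitem[Mineiro(2022)]{mineiro2022lower}
P.~Mineiro.
\newblock A lower confidence sequence for the changing mean of non-negative right heavy-tailed observations with bounded mean.
\newblock arXiv:2210.11133, 2022.

\bibitem[Orabona(2026)]{orabona2026betting}
F.~Orabona.
\newblock From betting to empirical Bernstein LIL.
\newblock Technical report of 2018, arXiv:2605.22124, 2026.

\bibitem[Robbins(1970)]{robbins1970statistical}
H.~Robbins.
\newblock Statistical methods related to the law of the iterated logarithm.
\newblock \emph{The Annals of Mathematical Statistics}, 41(5):1397--1409, 1970.

\bibitem[Tropp(2012)]{tropp2012user}
J.~A. Tropp.
\newblock User-friendly tail bounds for sums of random matrices.
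\newblock \emph{Foundations of Computational Mathematics}, 12(4):389--434, 2012.

\bibitem[Ville(1939)]{ville1939etude}
J.~Ville.
\newblock \emph{\'Etude critique de la notion de collectif}.
\newblock Gauthier-Villars, 1939.

\bibitem[Wang and Ramdas(2025)]{wang2025sharp}
H.~Wang and A.~Ramdas.
\newblock Sharp matrix empirical Bernstein inequalities.
\newblock In \emph{Advances in Neural Information Processing Systems}, 2025.

\bibitem[Waudby-Smith and Ramdas(2024)]{waudby2024estimating}
I.~Waudby-Smith and A.~Ramdas.
\newblock Estimating means of bounded random variables by betting.
\newblock \emph{Journal of the Royal Statistical Society Series B}, 86(1):1--27, 2024.

\end{thebibliography}
}

\appendix

\section{Related Work}\label{app:related}

The closest work is \citep{chugg2025closed}. The CS, the truncated Gaussian prior, and the idea of placing the forecast error inside $\psi_E$ are theirs, and Lemma~\ref{lem:mixture} has the same content as their Proposition~3.1. Gaussian mixtures go back to \citet{robbins1970statistical}; see \citet{delapena2007pseudo} for mixtures over a bounded range.

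The product inside $M_t$ is due to \citet[Definition~1]{mineiro2022lower}, who considered $\xi\geq0$ and built on the use of forecasts by \citet{howard2021time}. Inequality \eqref{eq:series} is \citep[Lemma~2.1]{chugg2025closed}, a two-sided form of the inequality of \citet{fan2015exponential}. It also appears, with the two variables in their usual roles, in \citet{orabona2026betting}. Expanding the logarithm is a standard way to prove such inequalities.

Explicit lower bounds on integrals of $e^{\xi x-\xi^2u}$ over an interval are familiar in online learning, as is confining the maximizing $\xi$ to a bounded range. The nearest example is the analysis of Squint by \citet[Theorem~2]{koolen2015second}, whose bound has additional additive terms and does not give \eqref{eq:Wapx}. What we add is Lemma~\ref{lem:clip}, the observation that it yields the starting time and the width together, and Proposition~\ref{prop:start}. The matrix supermartingale follows the method of \citet{tropp2012user}, as adapted in \citep{howard2020time,wang2025sharp,chugg2025closed}.

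\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:start}}\label{app:start}

Below, $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-s^2}\dd s$, so that $Z=\erf(\sqrt{U_0})$.

\emph{Part (i).} We may assume $U_0<4/3$. The condition $g(u)\geq G_\alpha$ is equivalent to $f(u)\geq0$, where
\[
f(u)=e^{u/4}-\tfrac12-G_\alpha\sqrt{u/\pi}.
\]
Since $U_t\geq U_0$, it suffices to show that $f<0$ on $[U_0,4/3]$. As $f$ is convex, we need only check the endpoints. For $u\geq U_0$ we have $G_\alpha>M_0\geq\int_{-1}^1e^{-u\xi^2}\dd\xi$, and so
\[
f(u)<h(u):=e^{u/4}-\tfrac12-\erf(\sqrt u).
\]
The function $h$ is also convex, with $h(1/2)<0.634-0.682<0$ and $h(4/3)<0.896-0.897<0$. Hence $h<0$ on $[1/2,4/3]$. This gives $f(4/3)<0$. It also gives $f(U_0)<0$ if $\kappa\leq1$, since then $U_0\geq1/2$. If $\kappa>1$, then $f(U_0)<0$ because $(\kappa,\alpha)$ is not degenerate.

\emph{Part (ii).} Write $u=U_0<1/2$. Since $\kappa\sqrt{2u}=1$, degeneracy gives
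\[
Z/\alpha\leq e^{u/4}-\tfrac12<\tfrac23 .
\]
Thus $\erf(\sqrt u)=Z<1/6$. This forces $u<1/40$, because $\erf(\sqrt{1/40})>0.176$.

Let $\Xhat_t=0$, and let the $X_t$ be iid on $\{0,0.99\}$ with mean $0.72$. The event $X_1=0$ has probability $3/11>\alpha$. On it, $U_1=u$ and $t_0=1$. Using $1/(1-e^{-x})\leq1+1/x$ and the fact that $u\log(1+4/u)$ is increasing, we get
\[
(W_1^\apx)^2=4u\log\frac{Z/\alpha}{1-e^{-u/4}}\leq4u\log\left(1+\frac4u\right)\leq\frac{\log161}{10}<0.51<0.72^2 .
\]
So $C_1^\apx$ misses the mean with probability greater than $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:matrix}}\label{app:matrix}

We use Lieb's theorem \citep[Theorem~6]{lieb1973convex}: for a fixed symmetric matrix $\bH$, the map $\mathbf A\mapsto\tr\exp(\bH+\log\mathbf A)$ is concave on positive definite matrices.

Let $\bD_i=\bX_i-\widehat\bX_i$, $\bDelta_i=\E_{i-1}\bD_i$, and $\bY_t=t(\overline\bX_t-\bM_t)$. For $|\xi|<1$, set
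\[
\bH_t(\xi)=\sum_{i\leq t}\big(\log(\bI+\xi\bD_i)-\xi\bDelta_i\big).
\]
By Lieb's theorem and Jensen's inequality,
\[
\E_{t-1}\tr e^{\bH_t(\xi)}\leq\tr\exp\big(\bH_{t-1}(\xi)-\xi\bDelta_t+\log(\bI+\xi\bDelta_t)\big)\leq\tr e^{\bH_{t-1}(\xi)} .
\]
The second step holds because $\log(\bI+\xi\bDelta_t)\preceq\xi\bDelta_t$ and $\tr\exp$ is monotone in the semidefinite order. Therefore $N_t=\int_{-1}^1e^{-\xi^2U_0}\tr e^{\bH_t(\xi)}\dd\xi$ is a nonnegative supermartingale with $N_0=\alpha G_{\alpha/d}$. By Ville's inequality, $N_t<G_{\alpha/d}$ for all $t$, with probability at least $1-\alpha$.

Suppose $U_t<\infty$. Applying \eqref{eq:series} to the eigenvalues of each $\bD_i$ gives $\bH_t(\xi)\succeq\xi\bY_t-\xi^2\bV_t$. Choose a unit vector $v$ such that $x=v^\top\bY_tv$ satisfies $|x|=\|\bY_t\|$. Since $\tr e^{\bH}\geq e^{v^\top\bH v}$ for every symmetric $\bH$,
\[
N_t\geq\int_{-1}^1e^{\xi x-\xi^2U_t}\dd\xi .
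\]
This is \eqref{eq:mixture} with $x$ for $Y_t$ and $\alpha/d$ for $\alpha$. The process $U_t$ is again nondecreasing, so the proof of Theorem~\ref{thm:main} applies unchanged. \qed

\end{document}
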